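\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Eg}{\mathbb{E}^{g}}
\newcommand{\Lg}{\mathcal{L}_{g}}

\begin{document}

\title{A Short Proof of the Jia--Peng Characterization\\ of $g$-Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textbf{Abstract.} A function is $g$-convex when it obeys Jensen's inequality under the $g$-expectation. Jia and Peng characterized the $g$-convex $C^{2}$-functions by a differential inequality. We deduce both directions of their theorem from one exact formula for the difference between the two sides of Jensen's inequality. The generator may be random and merely measurable in time. From the theory of backward equations we use only existence and uniqueness. The same method gives the characterization of continuous $g$-convex functions.}

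\section{Introduction}

Under a linear expectation, Jensen's inequality $h(E[X])\leq E[h(X)]$ characterizes the convex functions. This is no longer so for Peng's $g$-expectation $\Eg$ \cite{P97}, which is defined by a backward stochastic differential equation (BSDE) with generator $g$. A counterexample appears in \cite{BCHMP}. Chen, Kulperger and Jiang \cite{CKJ} and Hu \cite{Hu} then found the generators for which all convex functions obey the inequality.

Jia and Peng \cite{JP} fixed $g$ and asked which functions obey it. Their main theorem says that $h\in C^{2}(\R)$ does so exactly when, for all $(y,z)$,
\begin{equation}
\Lg^{t,y,z}h:=\frac12h''(y)|z|^{2}+g(t,h(y),h'(y)z)-h'(y)g(t,y,z)  \label{L}
\end{equation}
is nonnegative $dP\times dt$-a.e. Extensions to other classes of generators, which we do not treat, are in \cite{Li} and \cite{JZ}.

The proof of necessity in \cite{JP} (we refer throughout to the arXiv version) applies Jensen's inequality at stopping times and then uses the nonlinear Doob--Meyer decomposition of \cite{P99}. It is written for $g$ continuous in time, and the general case is referred to a technique in \cite{P05}. The proof of sufficiency uses the comparison theorem, an a priori estimate, a lemma showing that $h$ is convex, and an approximation lemma for convex functions. A second route to necessity goes through representation theorems for the generator. It was taken by Zhang and Jia \cite{ZJ} and, for $G$-BSDEs, by He \cite{He}. The work then lies in the representation theorem, whose proof estimates both components of an auxiliary BSDE on short intervals.

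Our proof rests on the identity
\[
\Eg_{s,t}[h(X)]-h(\Eg_{s,t}[X])
=E\Big[\int_{s}^{t}\Gamma_{r}\,\Lg^{r,Y_{r},Z_{r}}h\,dr\,\Big|\,\F_{s}\Big],
\]
where $X$ is bounded, $(Y,Z)$ solves the BSDE with terminal value $X$, and $\Gamma$ is a stochastic exponential. Sufficiency holds because $\Gamma$ is positive. Necessity holds because $\Gamma$ is close to $1$ on short intervals. To reach unbounded $X$ we use $X1_{\{|X|\leq n\}}$ in place of the usual truncation $(-n)\vee X\wedge n$, which makes both convexity lemmas unnecessary. No decomposition theorem, nonlinear optional stopping, representation theorem or a priori estimate for $Z$ is needed.

The individual tools are known. The weight $\Gamma$ comes from the linearization by which El Karoui, Peng and Quenez \cite{EPQ} prove the comparison theorem. The It\^{o} computation for $h(Y)$ and the use of a forward equation to produce test variables are from \cite{JP}. Jiang \cite{J} used Lebesgue points to avoid continuity in time, and Shi, Fan and Jiang \cite{SFJ} recently combined them with forward equations in the converse comparison problem. Stopping the Brownian increment when it leaves a ball is a common localization; see for instance \cite{MY}. Our contribution is the observation that the linearization, kept as an equality, does the work of all the heavier results above.

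Section \ref{sec2} gives the setting and the linearization. Section \ref{sec3} proves the theorem of Jia and Peng. Section \ref{sec4}, which is not needed for that proof, applies the method to continuous functions.

\section{Basic Facts about $g$-Expectations}\label{sec2}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ with augmented filtration $(\F_{t})$. On a given time interval, $\mathcal{S}^{2}$ denotes the continuous adapted real processes with square integrable supremum norm, and $L^{2}_{\F}$ the progressively measurable $\R^{d}$-valued processes that are square integrable for $dP\times dt$.

The generator $g:\Omega\times[0,T]\times\R\times\R^{d}\to\R$ is progressively measurable for each $(y,z)$, and for some constant $\mu$,
\begin{equation}
|g(t,y,z)-g(t,\bar y,\bar z)|\leq\mu(|y-\bar y|+|z-\bar z|),\qquad |g(t,0,0)|\leq\mu .  \label{H}
\end{equation}
These are the hypotheses of \cite{JP}. After changing $g$ on a $dP\times dt$-null set we may assume that they hold for all $(\omega,t)$.

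By the theorem of Pardoux and Peng \cite{PP}, for $0\leq s\leq t\leq T$ and $X\in L^{2}(\F_{t})$ exactly one pair $(Y,Z)\in\mathcal{S}^{2}\times L^{2}_{\F}$ satisfies
\begin{equation}
dY_{r}=-g(r,Y_{r},Z_{r})\,dr+Z_{r}\,dW_{r}\quad\text{on }[s,t],\qquad Y_{t}=X.  \label{B}
\end{equation}
The $g$-expectation of $X$ is $\Eg_{r,t}[X]:=Y_{r}$. Everything else that we need about it follows from the next lemma.

\begin{lemma}[Linearization, cf.\ \cite{EPQ}]\label{lin}
Let $X\in L^{2}(\F_{t})$, and let $(U,V)\in\mathcal{S}^{2}\times L^{2}_{\F}$ satisfy
\begin{equation}
dU_{r}=-g(r,U_{r},V_{r})\,dr+dA_{r}+V_{r}\,dW_{r}\quad\text{on }[s,t],  \label{U}
\end{equation}
where $A$ is continuous, adapted and of finite variation. Then there is a positive $\Gamma\in\mathcal{S}^{2}$ such that
\begin{gather}
\Eg_{s,t}[X]-U_{s}=E\Big[\Gamma_{t}(X-U_{t})+\int_{s}^{t}\Gamma_{r}\,dA_{r}\,\Big|\,\F_{s}\Big],  \label{rep}\\
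E\big[|\Gamma_{r}-1|^{2}\,\big|\,\F_{s}\big]\leq K(r-s),\qquad s\leq r\leq t,  \label{G}
\end{gather}
where $K$ depends only on $\mu$ and $T$.
\end{lemma}

\begin{proof}
Let $(Y,Z)$ solve (\ref{B}). Put $\bar Y=Y-U$, $\bar Z=Z-V$ and, with $0/0=0$,
\[
a_{r}=\frac{g(r,Y_{r},Z_{r})-g(r,U_{r},Z_{r})}{\bar Y_{r}},\qquad
b_{r}=\frac{g(r,U_{r},Z_{r})-g(r,U_{r},V_{r})}{|\bar Z_{r}|^{2}}\,\bar Z_{r}.
\]
Then $|a|,|b|\leq\mu$ and $d\bar Y=-(a\bar Y+b\cdot\bar Z)\,dr-dA+\bar Z\,dW$. Define
\[
\Gamma_{r}=\exp\Big(\int_{s}^{r}\big(a_{u}-\tfrac12|b_{u}|^{2}\big)du+\int_{s}^{r}b_{u}\,dW_{u}\Big).
\]
The processes $\Gamma$ and $\Gamma^{2}$ are exponential martingales multiplied by $\exp\int_{s}^{r}a\,du$ and $\exp\int_{s}^{r}(2a+|b|^{2})\,du$ respectively. Hence $\Gamma\in\mathcal{S}^{2}$ by Doob's inequality, and
\[
E\big[|\Gamma_{r}-1|^{2}\,\big|\,\F_{s}\big]\leq e^{(2\mu+\mu^{2})(r-s)}-2e^{-\mu(r-s)}+1\leq K(r-s).
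\]
The product rule gives
\[
d(\Gamma\bar Y)=-\Gamma\,dA+\Gamma(\bar Z+\bar Yb)\,dW .
\]
Since $\sup_{r}\Gamma_{r}\cdot(\int_{s}^{t}|\bar Z+\bar Yb|^{2}dr)^{1/2}$ is integrable, the stochastic integral is a martingale by the Burkholder--Davis--Gundy inequality. Integrate over $[s,t]$. The term $\int_{s}^{t}\Gamma\,dA$ is integrable because the other terms are, and conditioning on $\F_{s}$ gives (\ref{rep}).
\end{proof}

We record two special cases.

\begin{itemize}
\item[(\textbf{F1})] \emph{If $X$ is bounded, so is the process $Y$ in (\ref{B}).} Take $U=0$, $V=0$ and $dA_{r}=g(r,0,0)\,dr$. This gives $|Y_{s}|\leq(1+\sqrt{KT})(\|X\|_{\infty}+\mu T)$ for every $s$.

\item[(\textbf{F2})] \emph{$\Eg_{s,t}$ is monotone and continuous in $L^{2}$.} Take for $(U,V)$ the solution with terminal value $X'$. This gives $\Eg_{s,t}[X]-\Eg_{s,t}[X']=E[\Gamma_{t}(X-X')|\F_{s}]$. The right side is nonnegative if $X\geq X'$, and its $L^{2}$-norm is at most $(1+\sqrt{KT})\|X-X'\|_{2}$ by the conditional Cauchy--Schwarz inequality.
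\end{itemize}

\section{$g$-Convexity for $C^{2}$-Functions}\label{sec3}

We first recall the notion introduced in \cite{JP}.

\begin{definition}\label{def}
A continuous function $h:\R\to\R$ is $g$-convex if
\begin{equation}
h(\Eg_{s,t}[X])\leq\Eg_{s,t}[h(X)]\quad\text{a.s.}  \tag{J}\label{J}
\end{equation}
whenever $0\leq s\leq t\leq T$ and $X,h(X)\in L^{2}(\F_{t})$. It is $g$-concave if the reverse inequality always holds.
\end{definition}

\begin{theorem}[{Jia and Peng \cite[Theorem 3.2]{JP}}]\label{main}
Assume (\ref{H}). For $h\in C^{2}(\R)$, these conditions are equivalent:

(i) $h$ is $g$-convex (resp.\ $g$-concave);

(ii) for every $(y,z)\in\R\times\R^{d}$, we have $\Lg^{t,y,z}h\geq0$ (resp.\ $\leq0$) $dP\times dt$-a.e.
\end{theorem}

\begin{remark}
In \cite{JP} the terminal time in (\ref{J}) is written $T$, but the proof there lets it vary, and the theorem requires this. For $g=2t-T$ and $h\equiv0$ we have $\Eg_{s,T}[h(X)]=s(T-s)\geq0$ for all $s$, although $\Lg^{t,y,z}h<0$ for $t<T/2$. When $g(\cdot,y,0)\equiv0$ the distinction disappears, because then $\Eg_{s,t}=\Eg_{s,T}$ on $L^{2}(\F_{t})$.
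\end{remark}

Both implications come from the following identity.

\begin{lemma}\label{gap}
Let $h\in C^{2}(\R)$, let $X\in L^{\infty}(\F_{t})$, and let $(Y,Z)$ solve (\ref{B}). Then, for some positive $\Gamma$ satisfying (\ref{G}),
\begin{equation}
\Eg_{s,t}[h(X)]-h(\Eg_{s,t}[X])
=E\Big[\int_{s}^{t}\Gamma_{r}\,\Lg^{r,Y_{r},Z_{r}}h\,dr\,\Big|\,\F_{s}\Big].  \label{I}
\end{equation}
\end{lemma}

\begin{proof}
By (F1), the pair $(U,V)=(h(Y),h'(Y)Z)$ lies in $\mathcal{S}^{2}\times L^{2}_{\F}$. By It\^{o}'s formula it satisfies (\ref{U}) with $dA_{r}=\Lg^{r,Y_{r},Z_{r}}h\,dr$. Apply Lemma \ref{lin} to the terminal value $h(X)=U_{t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat the convex case. For the concave case, multiply both sides of (\ref{I}) by $-1$ and argue in the same way. By (\ref{H}), the functions $(y,z)\mapsto\Lg^{r,y,z}h$, indexed by $(\omega,r)$, are uniformly bounded and equicontinuous on compact sets.

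\smallskip
(ii) $\Longrightarrow$ (i): Apply (ii) at rational $(y,z)$. By continuity, outside a single $dP\times dt$-null set we have $\Lg^{r,y,z}h\geq0$ for all $(y,z)$. So (\ref{I}) gives (\ref{J}) for bounded $X$.

If $X,h(X)\in L^{2}(\F_{t})$, put $X_{n}=X1_{\{|X|\leq n\}}$. Then $X_{n}\to X$ in $L^{2}$, and
\begin{equation}
h(X)-h(X_{n})=\big(h(X)-h(0)\big)1_{\{|X|>n\}}\longrightarrow0\quad\text{in }L^{2}.  \label{cut}
\end{equation}
By (F2) and the continuity of $h$, both sides of (\ref{J}) for $X_{n}$ converge in probability to the corresponding sides for $X$.

\smallskip
(i) $\Longrightarrow$ (ii): Fix $(y,z)$. The process $\ell_{r}=\Lg^{r,y,z}h$ is bounded and progressively measurable. By Lebesgue's differentiation theorem on each path, and Fubini's theorem, almost every $s\in[0,T)$ satisfies
\begin{equation}
n\int_{s}^{s+1/n}\ell_{r}\,dr\longrightarrow\ell_{s}\quad\text{a.s.}  \label{leb}
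\end{equation}
It suffices to show that $\ell_{s}\geq0$ a.s.\ for each such $s$.

Let $\tau=\inf\{r\geq s:|W_{r}-W_{s}|\geq1\}$ and $Z_{r}=z1_{\{r\leq\tau\}}$. Let $Y$ solve the forward Lipschitz equation
\begin{equation}
Y_{r}=y-\int_{s}^{r}g(u,Y_{u},Z_{u})\,du+z\cdot(W_{r\wedge\tau}-W_{s}),\qquad s\leq r\leq T.  \label{fwd}
\end{equation}
The last term is bounded by $|z|$, so $Y$ is bounded by Gronwall's lemma. For each $t\in(s,T]$ the pair $(Y,Z)$ solves (\ref{B}) with $X=Y_{t}$. Hence $\Eg_{s,t}[Y_{t}]=y$, and (i) gives
\begin{equation}
\Eg_{s,t}[h(Y_{t})]\geq h(y),\qquad s<t\leq T.  \label{test}
\end{equation}
The process $\psi_{r}=\Lg^{r,Y_{r},Z_{r}}h$ is bounded by a constant $M$. From (\ref{test}), (\ref{I}) and (\ref{G}) we get
\begin{equation}
0\leq E\Big[\int_{s}^{t}\Gamma_{r}\psi_{r}\,dr\,\Big|\,\F_{s}\Big]
\leq E\Big[\int_{s}^{t}\psi_{r}\,dr\,\Big|\,\F_{s}\Big]+M\sqrt{K}\,(t-s)^{3/2}.  \label{last}
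\end{equation}
Here $\Gamma$ depends on $t$, but $\psi$, $M$ and $K$ do not. As $r\downarrow s$ we have $(Y_{r},Z_{r})\to(y,z)$ a.s., so $\psi_{r}-\ell_{r}\to0$ a.s.\ by equicontinuity. Thus (\ref{leb}) gives $n\int_{s}^{s+1/n}\psi_{r}\,dr\to\ell_{s}$ a.s. Take $t=s+1/n$ in (\ref{last}) and multiply by $n$. Bounded convergence yields $0\leq E[\ell_{s}|\F_{s}]=\ell_{s}$.
\end{proof}

\section{$g$-Convexity for Continuous Functions}\label{sec4}

Jia and Peng also characterize continuous $g$-convex functions of polynomial growth when $g$ is deterministic \cite[Theorem 4.2 and Corollary 4.5]{JP}. They use the nonlinear Feynman--Kac formula and a comparison principle for viscosity solutions. The argument of Section \ref{sec3} gives the characterization without either restriction, once It\^{o}'s formula is replaced by the It\^{o}--Tanaka formula.

\begin{definition}
A function $\varphi\in C^{2}(\R)$ touches $h\in C(\R)$ from above at $y$ if $\varphi(y)=h(y)$ and $\varphi\geq h$ near $y$. We call $h$ a viscosity subsolution of $\Lg h=0$ if, for all such $\varphi,y$ and all $z\in\R^{d}$, we have $\Lg^{t,y,z}\varphi\geq0$ $dP\times dt$-a.e.
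\end{definition}

For convex $h$, let $h'$ be the left derivative, which is nondecreasing and left-continuous. Let $D$ be the set where $h'$ has a finite derivative $h''$, and put $h''=0$ off $D$. Then $\R\setminus D$ is a Borel null set, and (\ref{L}) is defined for all $y$.

\begin{theorem}\label{cont}
Assume (\ref{H}). For $h\in C(\R)$, these conditions are equivalent:

(i) $h$ is $g$-convex;

(ii) $h$ is a viscosity subsolution of $\Lg h=0$;

(iii) $h$ is convex and, for every $(y,z)\in D\times\R^{d}$, we have $\Lg^{t,y,z}h\geq0$ $dP\times dt$-a.e.
\end{theorem}

\begin{remark}
In \cite{JP} the viscosity inequality is stated for every $t$. For deterministic $g$ continuous in $t$ this is the same condition. Without continuity, (i) can imply it only for almost every $t$, since changing $g$ on a null set of times does not change $\Eg$.
\end{remark}

We use two classical formulas \cite[Chapter VI, Theorem 1.5 and Corollary 1.6]{RY}. A continuous semimartingale $Y$ on $[s,t]$ has local times $L^{x}_{r}$, which are nondecreasing in $r$ and vanish at $r=s$. If $h$ is convex with second derivative measure $\nu$, and $f\geq0$ is Borel, then
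\begin{gather}
h(Y_{r})=h(Y_{s})+\int_{s}^{r}h'(Y_{u})\,dY_{u}+\frac12\int_{\R}L^{x}_{r}\,\nu(dx),  \label{tan}\\
\int_{s}^{r}f(Y_{u})\,d\langle Y\rangle_{u}=\int_{\R}f(x)L^{x}_{r}\,dx.  \label{occ}
\end{gather}
By Lebesgue's decomposition, $\nu(dx)=h''(x)\,dx+\nu_{0}(dx)$ with $\nu_{0}\geq0$.

\medskip
\begin{proof}[Proof of Theorem \ref{cont}]
(i) $\Longrightarrow$ (ii): Let $\varphi$ touch $h$ from above at $y$, fix $z$, and put $\ell_{r}=\Lg^{r,y,z}\varphi$. Take $s$ as in (\ref{leb}) and $Y$ as in (\ref{fwd}). Adding $k(x-y)^{4}$ to $\varphi(x)$ does not change $\ell$. So, taking $k$ large, we may assume that $\varphi\geq h$ on a compact interval containing the range of $Y$. By (F2) and (i),
\[
\Eg_{s,t}[\varphi(Y_{t})]\geq\Eg_{s,t}[h(Y_{t})]\geq h(y)=\varphi(y).
\]
This is (\ref{test}) for $\varphi$, and the argument following (\ref{test}) gives $\ell_{s}\geq0$ a.s.

\smallskip
(ii) $\Longrightarrow$ (iii): For convexity we follow \cite[Lemma 4.4]{JP}. Suppose that an affine function $\lambda$ agrees with $h$ at $x_{1}<x_{2}$ and that $h>\lambda$ somewhere in between. Put $q(x)=\lambda(x)+\varepsilon(x-x_{1})(x_{2}-x)$. For small $\varepsilon>0$, the maximum $c$ of $h-q$ on $[x_{1},x_{2}]$ is positive, so it is attained at an interior point $y$. Then $q+c$ touches $h$ from above at $y$. But (\ref{H}) gives
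\[
\Lg^{t,y,z}(q+c)\leq-\varepsilon|z|^{2}+C(1+|z|)
\]
with $C$ independent of $(\omega,t,z)$. For large $|z|$ this contradicts (ii). So $h$ is convex.

Now let $y\in D$. Integrating the first order expansion of $h'$ at $y$ shows that, for each $n$, the polynomial
\[
h(y)+h'(y)(x-y)+\tfrac12\big(h''(y)+\tfrac1n\big)(x-y)^{2}
\]
touches $h$ from above at $y$. Apply (ii) and let $n\to\infty$.

\smallskip
(iii) $\Longrightarrow$ (i): For fixed $(\omega,r)$, the quantity $\Lg^{r,y,z}h$ is a continuous function of the vector $(y,h(y),h'(y),h''(y),z)$. The set of these vectors with $y\in D$ has a countable dense subset. Hence, outside a single $dP\times dt$-null set, $\Lg^{r,y,z}h\geq0$ on all of $D\times\R^{d}$. For $z=0$ the inequality extends to every $y\in\R$, because
\[
\Lg^{r,y,0}h=g(r,h(y),0)-h'(y)g(r,y,0)
\]
is left-continuous in $y$.

Let $X\in L^{\infty}(\F_{t})$ and let $(Y,Z)$ solve (\ref{B}). Formula (\ref{occ}) with $f=1_{\R\setminus D}$ shows that $Z=0$ a.e.\ on $\{Y\notin D\}$. Therefore $\Lg^{r,Y_{r},Z_{r}}h\geq0$ a.e. The pair $(U,V)=(h(Y),h'(Y)Z)$ lies in $\mathcal{S}^{2}\times L^{2}_{\F}$ by (F1). By (\ref{tan}), and (\ref{occ}) with $f=h''$, it satisfies (\ref{U}) with
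\[
A_{r}=\int_{s}^{r}\Lg^{u,Y_{u},Z_{u}}h\,du+\frac12\int_{\R}L^{x}_{r}\,\nu_{0}(dx).
\]
This process is nondecreasing, and it is continuous because the other terms of (\ref{U}) are. Lemma \ref{lin}, applied to the terminal value $h(X)$, gives (\ref{J}) for bounded $X$. The extension to general $X$ through (\ref{cut}) used only the continuity of $h$, so it applies here too.
\end{proof}

\begin{thebibliography}{BCHMP}

\bibitem[BCHMP]{BCHMP} Briand, P., Coquet, F., Hu, Y., M\'{e}min, J. and Peng, S., (2000) A converse comparison theorem for BSDEs and related properties of $g$-expectation, \emph{Electron. Comm. Probab.} 5, 101--117.

\bibitem[CKJ]{CKJ} Chen, Z., Kulperger, R. and Jiang, L., (2003) Jensen's inequality for $g$-expectation: part 1, \emph{C. R. Acad. Sci. Paris, Ser. I} 337, 725--730.

\bibitem[EPQ]{EPQ} El Karoui, N., Peng, S. and Quenez, M.C., (1997) Backward stochastic differential equations in finance, \emph{Math. Finance} 7, 1--71.

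\bibitem[He]{He} He, K., (2015) The $G$-convex functions based on the nonlinear expectations defined by $G$-BSDEs, arXiv:1511.08015.

\bibitem[Hu]{Hu} Hu, Y., (2005) On Jensen's inequality for $g$-expectation and for nonlinear expectation, \emph{Arch. Math.} 85, 572--580.

\bibitem[JP]{JP} Jia, G. and Peng, S., (2010) Jensen's inequality for $g$-convex function under $g$-expectation, \emph{Probab. Theory Related Fields} 147, 217--239; arXiv:0802.0373.

\bibitem[JZ]{JZ} Jia, G. and Zhang, N., (2015) Quadratic $g$-convexity, $C$-convexity and their relationships, \emph{Stochastic Process. Appl.} 125, 2272--2294.

\bibitem[Jiang]{J} Jiang, L., (2008) Convexity, translation invariance and subadditivity for $g$-expectations and related risk measures, \emph{Ann. Appl. Probab.} 18, 245--258.

\bibitem[Li]{Li} Li, X., (2013) Some properties of $g$-convex functions, \emph{Sci. China Math.} 56.

\bibitem[MY]{MY} Ma, J. and Yao, S., (2010) On quadratic $g$-evaluations/expectations and related analysis, \emph{Stoch. Anal. Appl.} 28, 711--734.

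\bibitem[PP]{PP} Pardoux, E. and Peng, S., (1990) Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14, 55--61.

\bibitem[P1997]{P97} Peng, S., (1997) Backward SDE and related $g$-expectation, in \emph{Backward Stochastic Differential Equations}, Pitman Res. Notes Math. Ser. 364, 141--159.

\bibitem[P1999]{P99} Peng, S., (1999) Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type, \emph{Probab. Theory Related Fields} 113, 473--499.

\bibitem[P2005]{P05} Peng, S., (2005) Dynamically consistent nonlinear evaluations and expectations, arXiv:math/0501415.

\bibitem[RY]{RY} Revuz, D. and Yor, M., (1999) \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, Berlin.

\bibitem[SFJ]{SFJ} Shi, X., Fan, S. and Jiang, L., (2026) Converse comparison of $g$-expectations and uniqueness of generators of BSDEs: a novel approach and some sharp results, arXiv:2611.34304.

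\bibitem[ZJ]{ZJ} Zhang, N. and Jia, G., (2012) Invariant representation for stochastic differential operator by BSDEs with uniformly continuous coefficients and its applications, arXiv:1203.0606.

\end{thebibliography}

\end{document}
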